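\documentclass{amsart}
\usepackage{fullpage}
\usepackage{microtype}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lab}{lab}
\DeclareMathOperator{\vN}{vN}

\title{A Short Proof of the Factoriality Criterion for Mixed $q$-Gaussian Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
For an arbitrary index set and arbitrary coefficients $-1\le q_{ij}\le1$, H.~Yang recently computed the center of the mixed $q$-Gaussian von Neumann algebra and decided when it is a factor. We give a shorter proof of both results. It rests on two commutator arguments, each involving a single annihilation operator. It uses no Wick formula, no mixing estimate for conditional expectations and no noncommutative $L^p$ approximation.
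\end{abstract}
\maketitle

\section{Introduction}
This note concerns the center of the von Neumann algebra $\M=\Gamma_Q(\cH_\R)$, where $\cH_\R=\ell^2(I,\R)$ and $Q=(q_{ij})_{i,j\in I}$ is a symmetric matrix with entries in $[-1,1]$. The algebras with constant $Q$ go back to Bo\.zejko and Speicher~\cite{BS91}. The mixed relations appear in~\cite{Spe93}, and their Fock representation was built in~\cite{BS94}.

For a constant $q\in(-1,1)$, factoriality was proved in infinite dimension by Bo\.zejko, K\"ummerer and Speicher~\cite{BKS97}, in large finite dimension by \'Sniady~\cite{Sni04}, and in every dimension at least two by Ricard~\cite{Ric05}. For mixed coefficients with $\sup|q_{ij}|<1$, the corresponding results are due to Kr\'olak~\cite{Kro00} in infinite dimension and to Skalski and Wang~\cite{SW18} in general. Once the values $\pm1$ are admitted the center can be nontrivial, and Yang~\cite{Yan26} determined it in terms of the following graph.

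\begin{definition}
The \emph{strict graph} has vertex set $I$, and distinct vertices $i,j$ are \emph{adjacent} when $|q_{ij}|<1$. Write $S$ for the set of isolated vertices and $\mathcal P$ for the set of two-vertex components $\{a,b\}$ with $q_{aa}=q_{bb}=-1$. The one-vertex components and the members of $\mathcal P$ are called \emph{retained}, and $V$ denotes their union.
\end{definition}

\begin{theorem}[{\cite[Theorem~1.2]{Yan26}}]\label{thm:factor}
The algebra $\M$ is a factor exactly when these three conditions are met:
\begin{enumerate}
\item $q_{ii}=-1$ for all $i\in S$;
\item $\mathcal P$ is empty;
\item for each nonempty finite $A\subseteq S$ there is $k\in I$ with $\prod_{j\in A\setminus\{k\}}q_{jk}\ne1$.
\end{enumerate}
Empty products equal $1$.
\end{theorem}

We reprove this theorem, together with the formula for the center and the laws of the central radii (Theorem~\ref{thm:center}). The main difficulty is to show that $Z(\M)$ lies in the algebra generated by the retained components. The proofs in \cite{Ric05,SW18,Yan26} expand two arbitrary Wick words into creation and annihilation operators and estimate the resulting terms. In~\cite{Yan26} this gives a Hilbert--Schmidt bound, which is then carried over to bounded elements by approximation in $L^4$ and $L^6$.

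Our idea is to test a central vector $\xi=z\Omega$ against just one annihilation operator $l_k$. Since $l_k$ commutes with the right action of the other generators, $\|l_ku\xi\|=\|l_k\xi\|$ for every unitary $u$ in the algebra they generate. For suitable unitaries $u_n$ one has $l_ku_n\to0$ strongly, and this needs checking only at the vacuum and across one commutator. Hence $l_k\xi=0$. The identity
\[
\langle(1-\Delta_k)\xi,\xi\rangle=(1-q_{kk})\|l_k\xi\|^2,
\]
in which $\Delta_k$ is a diagonal operator, then removes every neighbor of $k$ from $\xi$, and the conclusion spreads through the component of $k$. The same identity handles the unbounded generators, those with $q_{kk}=1$. What remains is settled by the center-valued trace, which replaces the orthogonal expansion and the twisted group algebra used in~\cite{Yan26}.

Several ingredients are borrowed. Playing weakly null unitaries against the decay of left--right commutators is the idea of \cite{Ric05,SW18}. The identity above is an instance of the virial theorem of quantum mechanics: a commutator with $H$ has mean zero in an eigenvector of $H$. From~\cite{Yan26} we take the two kinds of reference algebra, the recurrence in Lemma~\ref{lem:pair}, the strategy of propagating along edges, and the radius and sign coordinates. We prove everything we need from that paper. Apart from textbook operator theory, the only results quoted are the existence of the Fock representation and the law of one $q$-Gaussian variable.

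Section~\ref{sec:prelim} recalls the Fock space and provides the diffuse subalgebras. Section~\ref{sec:main} contains the two commutator arguments and deduces the theorems from them.

\section{Preliminaries}\label{sec:prelim}
\subsection{The Fock space and its fields}
We write $e_{j_1}\otimes\cdots\otimes e_{j_n}$ as the word $j_1\cdots j_n$, and $\Omega$ for the empty word. On the complex span of the words, set
\begin{align*}
l_i^*(j_1\cdots j_n)&=i\,j_1\cdots j_n,\\
l_i(j_1\cdots j_n)&=\sum_{p:\,j_p=i}q_{ij_1}\cdots q_{ij_{p-1}}\;j_1\cdots\widehat{j_p}\cdots j_n,\\
\Delta_i(j_1\cdots j_n)&=q_{ij_1}\cdots q_{ij_n}\;j_1\cdots j_n .
\end{align*}
Let $J$ be the antilinear map reversing each word, and put $r_i=Jl_iJ$ and $r_i^*=Jl_i^*J$. Consider the Hermitian form
\[
\langle i_1\cdots i_n,\;j_1\cdots j_m\rangle=\sum_\sigma\ \prod_{p<p',\ \sigma(p)>\sigma(p')}q_{i_pi_{p'}},
\]
where $\sigma$ runs over the bijections $\{1,\dots,n\}\to\{1,\dots,m\}$ with $j_{\sigma(p)}=i_p$ for all $p$. By \cite[Sections~2--3]{BS94}, it is positive semidefinite and makes $l_i$ and $l_i^*$ adjoint to each other. The map $J$ is isometric, so $r_i$ and $r_i^*$ are adjoint as well. Dividing by the null vectors and completing gives the Fock space $\F=\bigoplus_{n\ge0}\F_n$, graded by length. Two words are orthogonal unless every letter occurs equally often in both. In particular $\Delta_i$ is a self-adjoint contraction. For $A\subseteq I$, let $\F(A)$ be the closed span of the words with letters in $A$.

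The definitions give
\begin{equation}\label{eq:rel}
l_il_j^*=\delta_{ij}+q_{ij}l_j^*l_i,\qquad [l_i,r_j^*]=\delta_{ij}\Delta_i,\qquad [l_i,r_j]=0,
\end{equation}
the last relation being the adjoint of $[l_i^*,r_j^*]=0$. From $\|l_i^*\eta\|^2=\|\eta\|^2+q_{ii}\|l_i\eta\|^2$ and induction on $n$,
\begin{equation}\label{eq:norm}
\|r_i^*|_{\F_n}\|^2=\|l_i^*|_{\F_n}\|^2\le\sum_{p=0}^n\max(q_{ii},0)^p\le n+1 .
\end{equation}
Thus $l_i,r_i$ and their adjoints act on the algebraic direct sum $\D$ of the spaces $\F_n$, and they are bounded when $q_{ii}<1$. The left and right fields $W_i=l_i+l_i^*$ and $R_i=r_i+r_i^*$ satisfy on $\D$
\begin{equation}\label{eq:key}
[l_i,R_j]=\delta_{ij}\Delta_i,\qquad [W_i,R_j]=0 .
\end{equation}

By \eqref{eq:norm}, $\|W_i^m\eta\|\le2^m\sqrt{(n+m)!/n!}\,\|\eta\|$ for $\eta\in\F_n$, and likewise for $R_i$. So the exponential series of a field converges absolutely on $\D$. By Nelson's analytic vector theorem \cite[Theorem~X.39]{RS75} the fields are essentially self-adjoint, and we use the same symbols for their closures. We also note:
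\begin{itemize}
\item[$(*)$] If symmetric operators $X,Y\colon\D\to\D$ obey such bounds and commute on $\D$, then their unitary groups commute.
\end{itemize}
To see this, expand both exponentials in $\langle e^{\ii\theta X}\eta,e^{\ii\theta'Y}\eta'\rangle$ and use $\langle X^m\eta,Y^n\eta'\rangle=\langle Y^n\eta,X^m\eta'\rangle$.

Let $\M_A=\vN(W_i:i\in A)$ and $\M^r_A=J\M_AJ=\vN(R_i:i\in A)$. By $(*)$, the algebras $\M=\M_I$ and $\M^r=\M_I^r$ commute. The closure of $\M_A\Omega$ is $\F(A)$. Indeed, the exponential series give one inclusion, and the other follows by induction on length from $iw=W_iw-l_iw$. Since $W_i^n\Omega=R_i^n\Omega$ for all $n$, we have $x\Omega=Jx^*J\Omega$ for products $x$ of the unitaries $e^{\ii\theta W_i}$, and hence for all $x\in\M$. It follows that $\Omega$ is cyclic for both algebras and that $\tau(x)=\langle x\Omega,\Omega\rangle$ is a faithful normal trace on $\M$. For central $z$ it also follows that
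\begin{equation}\label{eq:central}
u\,z\Omega=z\,u\Omega=Ju^*J\,z\Omega\qquad(u\in\M).
\end{equation}

Finally, $\|ii\|^2=1+q_{ii}$, and $\|jk-q_{jk}kj\|^2=1-q_{jk}^2$ for $j\ne k$. Left and right creation preserve null vectors, so with \eqref{eq:rel} we obtain two rules at the boundary.
\begin{itemize}
\item[(a)] If $q_{ii}=-1$, every word containing $ii$ is zero. Hence $(l_i^*)^2=l_i^2=0$ and $W_i^2=1$.
\item[(b)] If $j\ne k$ and $q_{jk}=\pm1$, then $l_j^*l_k^*=q_{jk}l_k^*l_j^*$. Hence $W_jW_k=q_{jk}W_kW_j$ on $\D$.
\end{itemize}

\subsection{Reference sets and diffuseness}
The law of $W_i$ under $\tau$ is absolutely continuous when $|q_{ii}|<1$ \cite[Theorem~1.10]{BKS97}, and it is the standard Gaussian when $q_{ii}=1$. Together with (a), this shows that every $W_i$ has trivial kernel, and that $|W_i|$ is a scalar if and only if $q_{ii}=-1$.

\begin{lemma}[{cf.\ \cite[Lemma~2.3]{Yan26}}]\label{lem:pair}
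If $a,b$ are adjacent and $q_{aa}=q_{bb}=-1$, then the unitary $U=W_aW_b$ has no eigenvalue.
\end{lemma}
\begin{proof}
Put $s=-q_{ab}$. Let $\phi_m=(ab)^m$ and $\psi_m=(ba)^m$ for $m\ge1$, and $\phi_0=\psi_0=\Omega/2$. By (a), deleting an interior letter of an alternating word gives zero. So for $m\ge1$,
\[
W_b\phi_m=b(ab)^m-s^ma(ba)^{m-1},\qquad W_b\psi_m=a(ba)^{m-1},\qquad W_a\phi_{m+1}=b(ab)^m .
\]
Thus $W_a\phi_{m+1}=W_b(\phi_m+s^m\psi_m)$. This and its analogue with $a,b$ exchanged read
\begin{equation}\label{eq:rec}
\phi_{m+1}=U(\phi_m+s^m\psi_m),\qquad \psi_{m+1}=U^*(\psi_m+s^m\phi_m),
\end{equation}
which also hold for $m=0$, with $s^0=1$. Therefore $\phi_m=f_m(U)\Omega$ and $\psi_m=\overline{f_m}(U)\Omega$, where $f_1(\lambda)=\lambda$ and $f_{m+1}(\lambda)=\lambda\bigl(f_m(\lambda)+s^m\overline{f_m(\lambda)}\bigr)$ on the unit circle. In particular $|f_m|\ge\delta:=\prod_{n\ge1}(1-|s|^n)>0$.

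The vectors $\phi_m$ are orthogonal and have norm at most $1$ by \eqref{eq:norm}, so they tend weakly to zero. If $p$ is the spectral projection of $U$ at a point $\lambda$, then $\delta\tau(p)\le|f_m(\lambda)|\tau(p)=|\langle\phi_m,p\Omega\rangle|\to0$. Hence $p=0$.
\end{proof}

Call $B\subseteq I$ a \emph{reference set} if $B=\{j\}$ with $q_{jj}>-1$, or if $B$ is a pair as in Lemma~\ref{lem:pair}. In either case $\M_B$ contains a diffuse abelian subalgebra, and hence a sequence of unitaries tending to $0$ in the weak operator topology.

\section{The center and the factoriality criterion}\label{sec:main}
\subsection{Two commutator arguments and central support}
In this subsection we fix $z\in Z(\M)$ and put $\xi=z\Omega$.

\begin{lemma}\label{lem:virial}
For every $k\in I$,
\[
\langle(1-\Delta_k)\xi,\xi\rangle=(1-q_{kk})\|l_k\xi\|^2,
\]
where the right side means $0$ if $q_{kk}=1$. In particular, $\Delta_k\xi=\xi$ whenever $q_{kk}=1$ or $l_k\xi=0$.
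\end{lemma}
\begin{proof}
Drop the index $k$ and put $H=W-R$. By \eqref{eq:central}, $e^{\ii\theta W}\xi=e^{\ii\theta R}\xi$. Pairing with a vector of $\D$ and differentiating at $\theta=0$ gives $\xi\perp H\D$. By \eqref{eq:rel},
\[
X:=[l,H]=1-\Delta-(1-q)l^*l ,
\]
a bounded operator that preserves length. We must show that $\langle X\xi,\xi\rangle=0$. If $q<1$, then $l$ and $H$ are bounded and $H\xi=0$, so $\langle X\xi,\xi\rangle=\langle lH\xi,\xi\rangle-\langle l\xi,H\xi\rangle=0$.

If $q=1$, we do the same computation one length at a time. Put $d=l-r$, so that $H=d+d^*$, $[l,d]=0$ and $X=[l,d^*]$. The components $\xi_n\in\F_n$ of $\xi$ satisfy $d\xi_n=-d^*\xi_{n-2}$, where $\xi_{-1}=\xi_{-2}=0$. With $\gamma_n=\langle d^*\xi_n,l^*\xi_n\rangle$ we get
\[
\langle X\xi_n,\xi_n\rangle=\gamma_n-\langle l\xi_n,d\xi_n\rangle=\gamma_n+\langle ld\xi_n,\xi_{n-2}\rangle=\gamma_n-\gamma_{n-2}.
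\]
Summing gives $\langle X\xi,\xi\rangle=\lim_n(\gamma_n+\gamma_{n-1})$. By \eqref{eq:norm}, $\sum_n|\gamma_n|/(n+1)\le2\|\xi\|^2<\infty$, so this limit is zero.

The last assertion holds because $1-\Delta_k\ge0$.
\end{proof}

\begin{lemma}\label{lem:kill}
Let $B$ be a reference set, and let $k\notin B$ be adjacent to some $j\in B$. If $q_{kk}<1$, then $l_k\xi=0$.
\end{lemma}
\begin{proof}
Take unitaries $u_n\in\M_B$ tending weakly to zero. We first show that $\Delta_ku_n\eta\to0$ for every $\eta\in\F$. We may assume that $\eta$ is a word. Consider the words in which each letter outside $B$ occurs as often as in $\eta$. Their closed span $\mathcal K$ is invariant under $\M_B$. For each $N$, only finitely many of these words are nonzero and contain $j$ fewer than $N$ times. This is clear if $B=\{j\}$, and if $B=\{i,j\}$ it holds because a nonzero word does not contain $ii$. On the span of the remaining words, $\Delta_k$ has norm at most $|q_{jk}|^N$. So $\Delta_k|_{\mathcal K}$ is compact, and it sends the weakly null sequence $u_n\eta$ to a norm null sequence.

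Since $l_k$ is bounded,
\[
\mathcal E=\{\eta\in\F:\ \|l_ku_n\eta\|\to0\}
\]
is a closed subspace. It contains $\Omega$, because $u_n\Omega\in\F(B)$ and $k\notin B$. It is invariant under $\M^r_{I\setminus\{k\}}$, because this algebra commutes with $u_n$ and, by \eqref{eq:key}, with $l_k$. It is invariant under the bounded operator $R_k$, because
\[
l_ku_nR_k\eta=R_k\,l_ku_n\eta+\Delta_ku_n\eta .
\]
As $\Omega$ is cyclic for $\M^r$, we conclude that $\mathcal E=\F$. The unitary $Ju_n^*J\in\M^r_B$ commutes with $l_k$, so \eqref{eq:central} gives
\[
\|l_k\xi\|=\|l_k\,Ju_n^*J\,\xi\|=\|l_ku_n\xi\|\longrightarrow0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:support}
$Z(\M)\subseteq\M_V$.
\end{proposition}
\begin{proof}
Let $C$ be a component that is not retained. Then $C$ properly contains a reference set $B$: take a vertex with $q_{jj}>-1$ if there is one, and otherwise take any edge, noting that $|C|\ge3$ in that case. Choose $k\in C\setminus B$ adjacent to a vertex of $B$. Then $\Delta_k\xi=\xi$, by Lemma~\ref{lem:virial} if $q_{kk}=1$, and by Lemmas~\ref{lem:kill} and~\ref{lem:virial} if $q_{kk}<1$.

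Now suppose that $\Delta_i\xi=\xi$ and that $j$ is adjacent to $i$. The operator $\Delta_i$ multiplies each word containing $j$ by a scalar of modulus less than $1$. Hence $\xi\in\F(I\setminus\{j\})$. On this space $l_j$ vanishes, so $\Delta_j\xi=\xi$ by Lemma~\ref{lem:virial}. Starting from $k$ and following paths, we get $\Delta_i\xi=\xi$ for all $i\in C$. Every vertex of $C$ has a neighbor, so $\xi\in\F(I\setminus C)$.

Applying this to each such $C$ gives $z\Omega\in\F(V)=\overline{\M_V\Omega}$. Thus $z$ equals its trace-preserving conditional expectation onto $\M_V$.
\end{proof}

When $|I|\ge2$ and all $|q_{ij}|<1$, the set $V$ is empty. So the factoriality theorems of \cite{Ric05,SW18} are already proved at this point, using only bounded operators and one-point reference sets.

\subsection{Radii and signs}
We use the coordinates of~\cite{Yan26} on $\M_V$. For $P=\{a,b\}\in\mathcal P$, listed in a fixed order, put
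\[
c_P=W_aW_b+W_bW_a,\qquad Y_P=W_b-\tfrac12c_PW_a=\tfrac12(W_b-W_aW_bW_a).
\]
Since $W_a^2=W_b^2=1$, the element $c_P$ commutes with $W_a$ and $W_b$, while $Y_P$ anticommutes with $W_a$ and satisfies $Y_P^2=1-c_P^2/4$. By Lemma~\ref{lem:pair}, $c_P=U+U^*$ has no eigenvalue, so $c_P$ and $Y_P$ have trivial kernel. The \emph{radii} are $\rho_i=|W_i|$ for $i\in S$ and $\rho_P=|c_P|$ for $P\in\mathcal P$. The \emph{signs} are the self-adjoint unitaries
\[
s_i=\sgn W_i,\qquad x_P=W_a,\qquad v_P=\sgn Y_P,\qquad z_P=\sgn c_P .
\]
Radii and signs together generate $\M_V$, because
\[
W_i=\rho_is_i,\qquad W_b=\tfrac12\rho_Pz_Px_P+(1-\rho_P^2/4)^{1/2}v_P .
\]
Give the four kinds of sign the labels $\{i\}$, $\{a\}$, $\{b\}$ and $\{a,b\}$, respectively. The label $\lab(u)$ lists the fields in which the sign $u$ is odd.

\begin{lemma}\label{lem:signs}
The radii are affiliated with $Z(\M)$. If $u$ is a sign of a retained component $C$ and $k\notin C$, then
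\begin{equation}\label{eq:signs}
uW_ku^*=\Bigl(\prod_{j\in\lab(u)}q_{jk}\Bigr)W_k .
\end{equation}
\end{lemma}
\begin{proof}
We use a Klein transformation. Let $\Gamma$ be the self-adjoint unitary that multiplies a word by $q_{jk}=\pm1$ for each occurrence of a letter $j\in C$. It commutes with $W_k$, and $\Gamma W_j\Gamma=q_{jk}W_j$ for $j\in C$. By (b) and $(*)$, the self-adjoint operator $\Gamma W_k$ commutes with $\M_C$. So if a unitary $u\in\M_C$ satisfies $\Gamma u\Gamma=\varepsilon u$ with $\varepsilon=\pm1$, then
\[
uW_ku^*=(u\Gamma u^*)\,\Gamma W_k=\varepsilon W_k .
\]
For a sign, $\varepsilon$ is the product in \eqref{eq:signs}. For $u=e^{\ii\theta\rho}$, with $\rho$ the radius of $C$, we have $\varepsilon=1$. These unitaries also commute with the fields of $C$, so they are central.
\end{proof}

By \eqref{eq:signs}, signs $u,u'$ of different components satisfy
\[
uu'=\Bigl(\prod_{j\in\lab(u)}\ \prod_{k\in\lab(u')}q_{jk}\Bigr)u'u .
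\]
Within a pair $P$, the signs $x_P$ and $v_P$ anticommute and $z_P$ commutes with both. A \emph{monomial} is a finite, possibly empty, product of signs. Let $K$ be the set of monomials that commute with every sign and with every $W_k$, $k\notin V$. The rules just listed turn membership in $K$ into linear equations over $\mathbb F_2$ for the exponents. These are the equations written $B\eta=0$, $D\eta=0$ in~\cite{Yan26}.

By the \emph{Jacobi law} of $(\beta_n)_{n\ge1}$ we mean the spectral measure, at the first basis vector, of the tridiagonal matrix with zero diagonal and off-diagonal entries $\sqrt{\beta_1},\sqrt{\beta_2},\dots$.

\begin{theorem}[{\cite[Theorem~3.4]{Yan26}}]\label{thm:center}
Let $\mathcal R\subseteq Z(\M)$ be the von Neumann algebra generated by the radii. Then
\[
Z(\M)=\vN(\mathcal R,K).
\]
Under $\tau$ the radii are independent, and each is distributed as the absolute value of a variable with a Jacobi law:
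\begin{enumerate}
\item for $\rho_i$, the parameters are $\beta_n=1+q_{ii}+\dots+q_{ii}^{n-1}$. Thus $\rho_i=1$ if $q_{ii}=-1$, and $\rho_i$ is the modulus of a standard Gaussian if $q_{ii}=1$;
\item for $\rho_P$ with $P=\{a,b\}$ and $t=q_{ab}$, the parameters are $\beta_n=(1+(-t)^{n-1})(1-(-t)^n)$. This Jacobi law is atomless and supported in $[-2,2]$.
\end{enumerate}
\end{theorem}

\subsection{Proofs of the two theorems}
\begin{proof}[Proof of Theorem~\ref{thm:center}]
Let $T\colon\M\to Z(\M)$ be the center-valued trace. A monomial $u\in K$ commutes with all radii, all signs and all fields outside $V$. So it is central, and $T(u)=u$. A monomial $u\notin K$ anticommutes with a unitary $w$, which is either a sign or $\sgn W_k$ for some $k\notin V$. So $T(u)=T(wuw^*)=-T(u)$, that is, $T(u)=0$. The products $fu$, with $f\in\mathcal R$ and $u$ a monomial, span a $\sigma$-weakly dense $*$-subalgebra of $\M_V$. Since $T$ is normal and $T(fu)=fT(u)$, Proposition~\ref{prop:support} gives
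\[
Z(\M)=T(Z(\M))\subseteq T(\M_V)\subseteq\vN(\mathcal R,K)\subseteq Z(\M).
\]

If $x\in\M_A$ and $y\in\M_{I\setminus A}$, then $\tau(xy)=\langle y\Omega,x^*\Omega\rangle=\tau(x)\tau(y)$, because nonempty words in disjoint alphabets are orthogonal. Applying this to one component at a time proves independence.

To find the laws, suppose that $X$ is $W_i$ or $c_P$, and that $\zeta_0=\Omega,\zeta_1,\zeta_2,\dots$ are orthogonal vectors with $X\zeta_0=\zeta_1$ and $X\zeta_n=\zeta_{n+1}+\beta_n\zeta_{n-1}$ for $n\ge1$. Symmetry of $X$ gives $\|\zeta_n\|^2=\beta_n\|\zeta_{n-1}\|^2$, and normalizing the nonzero $\zeta_n$ shows that $X$ has the Jacobi law of $(\beta_n)$. For $X=W_i$, take the word $i\cdots i$ of length $n$ as $\zeta_n$; this gives (1). For $X=c_P=U+U^*$, take $\zeta_n=\phi_n+\psi_n$ and $s=-t$. By \eqref{eq:rec}, for $n\ge1$,
\[
U\zeta_n=\phi_{n+1}+(1-s^n)U\psi_n=\phi_{n+1}+(1-s^n)(\psi_{n-1}+s^{n-1}\phi_{n-1}).
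\]
Adding the same formula with $a,b$ exchanged yields $c_P\zeta_n=\zeta_{n+1}+(1-s^n)(1+s^{n-1})\zeta_{n-1}$. Since $\|c_P\|\le2$ and $c_P$ has no eigenvalue, (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
The radius $\rho_i$ is a scalar only when $q_{ii}=-1$, and $\rho_P$ is never a scalar. Hence $\mathcal R=\C1$ if and only if (1) and (2) hold, and these conditions are necessary for factoriality.

Assume them. The signs are then the fields $W_j$, $j\in S$, and every monomial equals $\pm W_A$, where $W_A=\prod_{j\in A}W_j$ for a finite set $A\subseteq S$, taken in any order. By \eqref{eq:signs},
\[
W_AW_kW_A^*=\Bigl(\prod_{j\in A\setminus\{k\}}q_{jk}\Bigr)W_k\qquad(k\in I),
\]
so $W_A\in K$ exactly when all these products equal $1$. The vector $W_A\Omega$ is a word of length $|A|$, so the unitary $W_A$ is a scalar only for $A=\emptyset$. By Theorem~\ref{thm:center}, $Z(\M)=\C1$ if and only if (3) holds.
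\end{proof}

\section*{Use of Artificial Intelligence}
This note, including its proofs, was produced by an AI system. It has not been refereed.

\end{document}
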